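\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\df}{\mathfrak d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}

\title[Scaling limits for long-range interface models]{Fractional Gaussian Scaling Limits for Long-Range Interface Models with Convex Potentials}
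\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{82B24, 60K35, 60F05, 35R11}
\keywords{Gradient interface model, long-range interaction, fractional Gaussian field}

\begin{abstract}
We prove that gradient interface models on $\Z^d$ with couplings $|x-y|^{-d-\alpha}$ and a convex, possibly degenerate, potential of power type rescale to a fractional Gaussian field with explicit stiffness whenever $0<\alpha<\min\{2,d\}$, and that this can fail when $d<\alpha<2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
This paper concerns the large scale fluctuations of random interfaces with long-range, non-quadratic interactions. For a finite set $\Lambda\subset\Z^d$ and a height function $\phi:\Z^d\to\R$, the energy is the sum over unordered pairs
\begin{equation}\label{H}
H_\Lambda(\phi):=\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_{xy}\,V(\phi_x-\phi_y),\qquad J_{xy}:=\frac1{|x-y|^{d+\alpha}}\quad(x\neq y).
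\end{equation}
We denote by $\mu_\Lambda$ the probability measure with density proportional to $e^{-H_\Lambda}$ on the functions that vanish outside $\Lambda$. The potential $V:\R\to\R$ is even and convex, with $V(0)=0$. Thus $V''$ is a nonnegative measure, and we assume that
\begin{equation}\label{V}
K^{-1}|t|^{p-2}\le V''\le K|t|^{p-2}\qquad\text{on }\{|t|>K\},
\end{equation}
for some $p>1$ and $K\ge1$. On $[-K,K]$ only convexity is required, so $V$ may have flat pieces and corners. Examples are all even potentials with $V''$ between two positive constants, the powers $|t|^p$, and $(|t|-1)_+^p$. The class is stable under multiplication by positive numbers, so every temperature is included. The exponent of the coupling satisfies
\begin{equation}\label{range}
0<\alpha<\min\{2,d\}.
\end{equation}

For nearest-neighbour couplings and uniformly convex $V$, Naddaf and Spencer \cite{NS} proved that the field rescales to the Gaussian free field. For \eqref{H} with quadratic $V$ the field is Gaussian, and its limit is the fractional Gaussian field \cite{LSSW}. Whether this limit is universal appears to be open in the literature, even among smooth uniformly convex potentials. Our main result answers the question.

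Theorem~\ref{gibbs} below shows that there is exactly one ergodic Gibbs measure $\mu$ with mean zero. Let $\rho$ be the density of $\phi_0$ under $\mu$, and set
\begin{equation}\label{sigma}
\sigma:=\int_\R(\rho*\rho)\,\dd V'',\qquad \sigma_0:=\int_\R\rho\,\dd V''.
\end{equation}
If $V$ is smooth, then $\sigma$ and $\sigma_0$ are the means of $V''(\phi_0-\phi_0')$ and $V''(\phi_0)$, where $\phi_0'$ is an independent copy of $\phi_0$. For an open set $D\subset\R^d$ we define
\[
\mathcal E_D(u):=\frac\sigma2\iint_{D\times D}\frac{|u(\xi)-u(\xi')|^2}{|\xi-\xi'|^{d+\alpha}}\,\dd\xi\,\dd\xi'+\sigma_0\int_D\kappa_D\,u^2\,\dd\xi,\qquad
\kappa_D(\xi):=\int_{\R^d\setminus D}\frac{\dd\xi'}{|\xi-\xi'|^{d+\alpha}}.
\]
For $f\in C_c(\R^d)$, the rescaled field and its limiting variance are
\[
\Phi_N(f):=N^{-\frac{d+\alpha}2}\sum_{x\in\Z^d}f\Big(\frac xN\Big)\phi_x,\qquad
\mathcal Q_D(f):=\sup_{u\in C_c^\infty(D)}\Big\{2\int fu\,\dd\xi-\mathcal E_D(u)\Big\}.
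\]

\begin{theorem}[Gaussian scaling limit]\label{main}
Assume \eqref{V} and \eqref{range}, and let $f\in C_c(\R^d)$. Then
\begin{equation}\label{whole}
\lim_{N\to\infty}\log\mu\big(e^{\Phi_N(f)}\big)=\tfrac12\mathcal Q_{\R^d}(f).
\end{equation}
If in addition $V'$ is locally absolutely continuous, $D$ is a bounded Lipschitz domain and $\Lambda_N=\{x\in\Z^d:x/N\in D\}$, then
\begin{equation}\label{domain}
\lim_{N\to\infty}\log\mu_{\Lambda_N}\big(e^{\Phi_N(f)}\big)=\tfrac12\mathcal Q_D(f).
\end{equation}
\end{theorem}

\noindent
Since $\Phi_N$ is linear in $f$, its finite-dimensional distributions converge, with all moments, to those of a centred Gaussian field. In \eqref{whole} the covariance is $c_{d,\alpha}\,\sigma^{-1}|\xi-\xi'|^{\alpha-d}$, so the limit is the fractional Gaussian field with stiffness $\sigma$.

The constants \eqref{sigma} are provided by the next result. It is a long-range counterpart, for flat interfaces, of the uniqueness theorem of Funaki and Spohn \cite{FS}. Gibbs measures are understood as in Definition~\ref{def}, and ergodicity refers to lattice translations.

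\begin{theorem}[Classification of the ergodic states]\label{gibbs}
Assume \eqref{V} and \eqref{range}. There is an ergodic Gibbs measure $\mu$, invariant under $\phi\mapsto-\phi$, such that every ergodic Gibbs measure is obtained from $\mu$ by adding a constant to all heights. Under $\mu$, the height $\phi_0$ has a continuous, exponentially decaying density $\rho$, and $0<\sigma,\sigma_0<\infty$.
\end{theorem}

\noindent
We outline the proofs. The lower bound on the Laplace transform comes from shifting the field by a smooth deterministic profile. The upper bound comes from the Pr\'ekopa--Leindler inequality, which reduces it to a variational problem for the difference of two typical configurations. With short-range couplings the two bounds do not match in general, because the optimal difference contains a corrector. Here the energy of a smooth profile is carried by pairs at macroscopic distance, whose heights are asymptotically independent. No corrector appears, and the two bounds agree.

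The main difficulty is the lack of uniform convexity, which we recover from the long-range part of the interaction. We show that, for any two sites in a large ball, a fixed proportion of the ball lies at heights far from both. Through these sites the potential is seen only where \eqref{V} holds. The resulting Poincar\'e inequality, Lemma~\ref{poincare}, gives localization, uniqueness of the Gibbs measure, and compactness in the variational problem.

\begin{remark}[The boundary condition is not universal]
The limit in \eqref{domain} is a multiple of the fractional Gaussian field with zero exterior values only if $\sigma_0=\sigma$. For $V(t)=\beta t^2/2+t^4$, $\beta\ge0$, one has
\[
\sigma=\beta+24\,\mu(\phi_0^2),\qquad \sigma_0=\beta+12\,\mu(\phi_0^2).
\]
In particular, for the pure quartic potential the exterior interaction is weakened by exactly the factor $1/2$. The reason is that the exterior heights do not fluctuate. By contrast, the planar nearest-neighbour model with uniformly convex potential converges to the usual Dirichlet free field \cite{Mi}.
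\end{remark}

\noindent
For $d\ge2$, condition \eqref{range} covers the whole range $0<\alpha<2$. For $d=1$ and $1<\alpha<2$ the heights grow with $N$, and so they explore $V''$ at larger and larger arguments. Theorem~\ref{counter} uses this to construct smooth potentials, with $V''$ arbitrarily close to $1$, that have non-Gaussian limit points. We do not treat $\alpha=d=1$, $\alpha\ge2$, tilted interfaces, or potentials of linear growth.

Several of our tools have earlier origins. The use of the Pr\'ekopa--Leindler inequality for Laplace transforms and transport bounds is due to Maurey \cite{Ma} and to Bobkov and Ledoux \cite{BoL}. Magazinov and Peled \cite{MP} showed that strict convexity on an event of positive probability suffices to bound the variance of a random surface, and Lemma~\ref{local} rests on this principle. The variance comparison in Corollary~\ref{conc} is Newman's \cite{Ne}. Interactions between distant levels are a source of coercivity in nonlocal De Giorgi theory \cite{CCV}, and chains through intermediate points are used for degenerate kernels in \cite{CS}. That coefficients of nonlocal energies homogenize to their arithmetic mean is known from \cite{KPZ,FH}, where the coefficients are prescribed in advance.

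We close with some related literature. The study of anharmonic gradient models goes back to \cite{BLL}. Besides \cite{NS,Mi}, Gaussian limits for short-range models are proved in \cite{GOS,BS,BCS}, and ergodic states for general convex potentials are studied in \cite{Sh}. Fractional Gaussian fields arise as limits of linear lattice models in \cite{CJR,DS}. For the integer-valued long-range chain with quadratic potential, see \cite{Ga} and, with disorder, \cite{CDFL}. Delocalization bounds for chains with potential $|t|^q$, $q\le2$, are given in \cite{CDL}.

\medskip\noindent
Section~\ref{prel} fixes the notation and recalls the convexity inequalities. Section~\ref{loc} contains the Poincar\'e inequality and the localization estimate. Theorems~\ref{gibbs} and~\ref{main} are proved in Section~\ref{limits}, and the counterexample is built in Section~\ref{sharp}.

\section{Preliminaries}\label{prel}

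\subsection*{Notation}
We write $B(x,\ell):=\{y\in\Z^d:|y-x|_\infty\le\ell\}$, and measure diameters in the same norm. For $U\subset\R^d$ we set $NU:=\{x\in\Z^d:x/N\in U\}$. The average of $w$ over a finite set $S$ is $[w]_S$. Elements of $\R^\Lambda$ are extended by zero. When $\Lambda$ is clear we write $H$, $\PP$ and $\E$ for $H_\Lambda$, $\mu_\Lambda$ and its expectation.

Let $\vartheta\in(0,1)$ and $\ell_0:=(3/\vartheta)^{1/d}$. A finite set $\Lambda$ is \emph{regular} if $\diam\Lambda\ge\ell_0$ and
\[
|\Lambda\cap B(x,\ell)|\ge\vartheta\ell^d\qquad\text{for }x\in\Lambda,\quad\ell_0\le\ell\le2\diam\Lambda .
\]
For such $x$ and $\ell$ we call $S=\Lambda\cap B(x,\ell)$ a \emph{ball of radius $\ell$}. It contains at least three points. Its \emph{chain} consists of the balls $S_j=\Lambda\cap B(x,2^j\ell)$, $0\le j\le n$, where $n\ge0$ is the first index with $2^n\ell\ge\diam\Lambda$. Thus $S_n=\Lambda$.

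We fix $\vartheta$ so small that all large cubes are regular and, when a bounded Lipschitz domain $D$ is given, so is $ND$ for large $N$. This is possible by the interior cone condition. The letters $C,c$ denote positive constants depending only on $d,\alpha,V,\vartheta$, and on the test functions and sets fixed in the argument at hand. Conditions \eqref{V} and \eqref{range} are in force until the end of Section~\ref{limits}. Note that
\begin{equation}\label{growth}
c|t|^p-C\le V(t)\le C(1+|t|)^p,\qquad |V'(t)|\le C(1+|t|)^{p-1}.
\end{equation}

\begin{definition}\label{def}
A random field $\psi$ with $\sup_x\E|\psi_x|^p<\infty$ is Gibbs in a finite set $\Lambda$ if the conditional law of $\psi|_\Lambda$, given the other heights, has density proportional to $e^{-H_\Lambda}$. Its law is a Gibbs measure if this holds for every finite $\Lambda$.
\end{definition}

\subsection*{Useful results}
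Under $\mu_\Lambda$, a nonzero linear functional $Y$ of $\phi$ has an even log-concave density and a log-concave tail function. For such a variable the median of $|Y|$ and the norms $\|Y\|_q$, $1\le q<\infty$, are comparable, with constants depending only on $q$. Its density is at most $C\|Y\|_2^{-1}e^{-c|t|/\|Y\|_2}$. See \cite[Chapter 2]{BGVV}.

Since $V$ is convex, $\mu_\Lambda$ satisfies the FKG lattice condition. Hence nondecreasing square integrable functions have nonnegative covariance \cite{Pr}.

The relative entropy of two probability measures satisfies
\begin{equation}\label{ent}
\nu(F)\le\log\lambda(e^F)+\Ent(\nu|\lambda),\qquad
\lambda(A)\ge\exp\Big(-\frac{\Ent(\nu|\lambda)+\log2}{\nu(A)}\Big).
\end{equation}

We measure the convexity of $V$ by
\begin{equation}\label{tent}
\df(s,t):=V(s)+V(t)-2V\Big(\frac{s+t}2\Big)=\int_{[s\wedge t,\,s\vee t]}\min\{|\tau-s|,|\tau-t|\}\,\dd V''(\tau).
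\end{equation}
This quantity does not decrease as $t$ moves away from $s$. For $\phi,\psi\in\R^\Lambda$ we set
\[
\Delta(\phi,\psi):=H(\phi)+H(\psi)-2H\Big(\frac{\phi+\psi}2\Big)=\sum_{\{x,y\}}J_{xy}\,\df(\phi_x-\phi_y,\psi_x-\psi_y),
\]
and we write $\Delta_S$ for the sum restricted to pairs contained in $S$. If $g\in\R^\Lambda$ is deterministic and $\mu_\Lambda^g$ is the law of $\phi+g$, then, since $H$ is even,
\begin{equation}\label{shift}
\Ent(\mu_\Lambda^g|\mu_\Lambda)=\E[H(\phi+g)-H(\phi)]=\tfrac12\E\Delta(\phi-g,\phi+g).
\end{equation}

\begin{lemma}\label{elem}
For $s,t,v\in\R$ we have
\begin{align}
|s-t|^2&\le C(|s|+|t|)\,\df(s,t)&&\text{if }|s|\ge2K,\label{d1}\\
(|s-t|-8K)_+^2&\le C\,\df(s,t)&&\text{if }p\ge2,\label{d2}\\
\df(s-v,s+v)&\le C(1+|s|)^{(p-2)_+}&&\text{if }|v|\le20K.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Let $h=|s-t|$, and consider the Lebesgue integral over $\{|\tau|>K\}$ of the tent function in \eqref{tent}. If $h>8K$, it is at least $h^2/4-Kh\ge h^2/8$. If $h\le8K$ and $|s|\ge2K$, the points within distance $h/8$ of $s$ contribute $h^2/128$. On the part of the interval where $|\tau|>K$, \eqref{V} gives $V''\ge K^{-1}(|s|+|t|)^{-1}$, and $V''\ge K^{-1}$ if $p\ge2$. This proves \eqref{d1} and \eqref{d2}. Finally, $\df(s-v,s+v)\le|v|\,V''([s-|v|,s+|v|])$ gives \eqref{d3}.
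\end{proof}

\noindent
The next lemma is the argument of \cite{Ma,BoL} in our notation.

\begin{lemma}[Pr\'ekopa--Leindler estimates]\label{PL}
For Borel functions $F,G:\R^\Lambda\to[-\infty,\infty)$,
\begin{equation}\label{pl}
\E e^{F}\,\E e^{G}\le\exp\sup_{\phi,\psi}\big\{F(\phi)+G(\psi)-\Delta(\phi,\psi)\big\}.
\end{equation}
In particular, $\inf_{A\times A'}\Delta\le-\log(\PP(A)\PP(A'))$ for Borel sets $A,A'$. Moreover, for every probability measure $\nu$ on $\R^\Lambda$ there is a coupling of $\phi\sim\mu_\Lambda$ and $\psi\sim\nu$ such that
\begin{equation}\label{transport}
\E\Delta(\phi,\psi)\le\Ent(\nu|\mu_\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
The Pr\'ekopa--Leindler inequality states that $\int f_1\int f_2\le(\int f_3)^2$ for nonnegative functions with $f_1(\phi)f_2(\psi)\le f_3(\frac{\phi+\psi}2)^2$. If $m$ is the supremum in \eqref{pl}, it applies to $f_1=e^{F-H}$, $f_2=e^{G-H}$ and $f_3=e^{m/2-H}$. Next, let $F,G$ be bounded and continuous with $F(\phi)+G(\psi)\le\Delta(\phi,\psi)$. By \eqref{ent} and \eqref{pl}, $\mu_\Lambda(F)+\nu(G)\le\Ent(\nu|\mu_\Lambda)$. Kantorovich duality for the continuous nonnegative cost $\Delta$ gives \eqref{transport}.
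\end{proof}

\section{Localization estimate}\label{loc}
\noindent
In this section $\Lambda$ is regular, and all estimates are uniform in $\Lambda$. We first show that the heights leave the region where $V$ may degenerate.

\begin{lemma}\label{gaps}
If $x,y,z\in\Lambda$ are distinct, then with probability at least $c$ the numbers $\phi_x,\phi_y,\phi_z$ are pairwise at distance at least $5K$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{energy}
\sum_{y\neq x}J_{xy}\,\E(1+|\phi_x-\phi_y|)^{(p-2)_+}\le C\qquad\text{for all }x\in\Lambda.
\end{equation}
Only $p>2$ needs a proof. Let $Y=\phi_x-\phi_y$, apply \eqref{transport} to $\nu=\PP(\,\cdot\,|\,Y\ge0)$, and put $w=\E(\psi-\phi)$. Then $w_x-w_y=\E|Y|$. By \eqref{d2} and Jensen's inequality,
\[
\sum_{\{a,b\}}J_{ab}\,(|w_a-w_b|-8K)_+^2\le C.
\]
If two subsets $S,S'$ of $\Z^d$ have at least $c\ell^d$ points each and $\diam(S\cup S')\le C\ell$, with $\ell\ge1$, it follows that
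\[
|[w]_S-[w]_{S'}|\le8K+C\ell^{\frac{\alpha-d}2}\le C.
\]
Join $\{x\}$ to $\{y\}$ through the cubes $B(x,2^j)$ and $B(y,2^j)$ with $1\le2^j\le2|x-y|$. This gives $\E|Y|\le C\log(2+|x-y|)$, and \eqref{energy} follows by comparability of moments.

Now consider the six shifts $g=10K(i\mathbf 1_{\{y\}}+j\mathbf 1_{\{z\}})$, with $i\in\{0,1\}$ and $j\in\{0,1,2\}$. Let $A$ be the event in the statement. For every $\phi$, at least one of them has $\phi+g\in A$: choose first $i$ and then $j$. Hence $\mu_\Lambda^g(A)\ge1/6$ for some $g$. By \eqref{shift}, \eqref{d3} and \eqref{energy}, $\Ent(\mu^g_\Lambda|\mu_\Lambda)\le C$, and \eqref{ent} gives $\PP(A)\ge c$.
\end{proof}

\noindent
Fix a Lipschitz function $\Theta:\R^3\to[0,1]$ that equals $1$ if all gaps between its arguments are at least $5K$, and $0$ if some gap is at most $4K$. For a ball $S$, let $T_S$ be the average of $\Theta(\phi_x,\phi_y,\phi_z)$ over $S^3$. By Lemma~\ref{gaps} there is a constant $\eta>0$ with $\E T_S\ge6\eta$.

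We say that $\phi$ is \emph{spread on $S$} if
\begin{equation}\label{spread}
\big|\{z\in S:\ |\phi_z-a|\ge2K,\ |\phi_z-b|\ge2K\}\big|\ge\eta|S|\qquad\text{for all }a,b\in\R.
\end{equation}
Every triple with $\Theta>0$ has a member in the set in \eqref{spread}. Therefore $T_S\ge3\eta$ implies \eqref{spread}, and
\begin{equation}\label{posprob}
\PP(\phi\text{ is spread on }S)\ge3\eta.
\end{equation}

\begin{lemma}[Poincar\'e inequality through distant heights]\label{poincare}
Let $S$ be a ball of radius $\ell$, and let $\phi,\psi\in\R^\Lambda$ with $\phi$ spread on $S$. Put $w=\psi-\phi$ and $m=[|\phi|+|\psi|]_S$. Then
\begin{equation}\label{p1}
\big[|w-[w]_S|\big]_S\le C\big(m\,\ell^{\alpha-d}\Delta_S(\phi,\psi)\big)^{\frac12}.
\end{equation}
If $S=\Lambda$, then also
\begin{equation}\label{p2}
[|w|]_\Lambda\le C\big(m\,\ell^{\alpha-d}\Delta(\phi,\psi)\big)^{\frac12}.
\end{equation}
\end{lemma}

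\begin{proof}
Let $e_{xz}=|w_x-w_z|$ if $|\phi_x-\phi_z|\ge2K$, and $e_{xz}=0$ otherwise. Using \eqref{spread} with $a=\phi_x$ and $b=\phi_y$, we find
\[
\eta|S|\,|w_x-w_y|\le\sum_{z\in S}(e_{xz}+e_{yz}).
\]
We average over $x,y\in S$, and apply \eqref{d1} and the Cauchy--Schwarz inequality:
\[
\big[|w-[w]_S|\big]_S\le\frac{2}{\eta|S|^2}\sum_{x,z\in S}e_{xz}
\le Cm^{\frac12}\Big(\frac1{|S|^2}\sum_{x,z\in S}\df(\phi_x-\phi_z,\psi_x-\psi_z)\Big)^{\frac12}.
\]
Since $J_{xz}\ge c\ell^{-d-\alpha}$ on $S$, this is \eqref{p1}.

If $S=\Lambda$, we take $a=\phi_x$ and $b=0$ instead, and get
\[
\eta|S|\,|w_x|\le\sum_{z\in S}\big(e_{xz}+|w_z|\mathbf 1_{\{|\phi_z|\ge2K\}}\big).
\]
Now $\sum_{y\notin\Lambda}J_{zy}\ge c\ell^{-\alpha}$, so $\sum_z\df(\phi_z,\psi_z)\le C\ell^\alpha\Delta(\phi,\psi)$. The same computation gives \eqref{p2}.
\end{proof}

\begin{lemma}[Localization]\label{local}
For every $x\in\Lambda$ and every ball $S$ of radius $\ell$,
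\begin{equation}\label{locest}
\E\phi_x^2\le C,\qquad\E[\phi]_S^2\le C\ell^{\alpha-d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\max_x\E|\phi_x|<\infty$. Consider $Y=\sum_{x\in S}f_x\phi_x\not\equiv0$, where $|f_x|\le C/|S|$ and either $\sum f_x=0$ or $S=\Lambda$. Let $h$ be the median of $|Y|$. By symmetry, \eqref{posprob} and Markov's inequality, the events
\[
A=\{Y\le0,\ \phi\text{ is spread on }S,\ [|\phi|]_S\le M/\eta\},\qquad A'=\{Y\ge h,\ [|\phi|]_S\le8M\}
\]
have probabilities at least $\eta/2$ and $1/8$. Lemma~\ref{PL} provides $\phi\in A$ and $\psi\in A'$ with $\Delta(\phi,\psi)\le C$. By Lemma~\ref{poincare},
\begin{equation}\label{onescale}
\|Y\|_2\le Ch\le C\big(Y(\psi)-Y(\phi)\big)\le CM^{\frac12}\ell^{\frac{\alpha-d}2}.
\end{equation}
We apply this along the chain of $S$, to the differences $[\phi]_{S_j}-[\phi]_{S_{j+1}}$ and to $[\phi]_\Lambda$. Since $\alpha<d$, the bounds form a convergent geometric series, and $\|[\phi]_S\|_2\le CM^{1/2}\ell^{(\alpha-d)/2}$.

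If $S$ is the ball of radius $\ell_0$ centred at $x$, then \eqref{onescale} applies also to $\phi_x-[\phi]_S$. Hence $M\le\max_x\|\phi_x\|_2\le CM^{1/2}$, so $M\le C$.
\end{proof}

\noindent
In particular, all moments of $\phi_x$ are uniformly bounded. Fix a constant $M_0$ such that $\E|\phi_x|\le M_0-1$ always holds. A ball $S$ is \emph{good} for $\phi$ if $\phi$ is spread on $S$ and $[|\phi|]_S\le M_0$.

\begin{corollary}\label{conc}
Let $S$ be a ball of radius $\ell$. If $F$ depends only on $\phi|_S$ and is $L/|S|$-Lipschitz in each coordinate, then
\begin{equation}\label{var}
\Var F\le CL^2\ell^{\alpha-d}.
\end{equation}
Consequently,
\begin{equation}\label{bad}
\PP(S\text{ is not good})\le C\ell^{\alpha-d}.
\end{equation}
Moreover, for $x\in\Lambda$ and $y\in\Z^d\setminus\{x\}$, the density $\rho_{xy}$ of $\phi_x-\phi_y$ satisfies
\begin{equation}\label{dens}
\rho_{xy}(t)\le Ce^{-c|t|},\qquad|\rho_{xy}(t)-\rho_{xy}(t')|\le C|t-t'|^{\frac12}.
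\end{equation}
\end{corollary}

\begin{proof}
The functions $L[\phi]_S\pm F$ are nondecreasing, so their covariance $L^2\Var[\phi]_S-\Var F$ is nonnegative. This gives \eqref{var}. Chebyshev's inequality for $T_S$ and $[|\phi|]_S$ gives \eqref{bad}.

By \eqref{growth} and the moment bounds, $\|\partial H/\partial\phi_x\|_2\le C$. Integration by parts in $\phi_x$ yields
\[
\Big|\int\zeta'\rho_{xy}\Big|\le C\Big(\int\zeta^2\rho_{xy}\Big)^{\frac12}\qquad\text{for }\zeta\in C_c^1(\R).
\]
Thus $\rho_{xy}$ has total variation at most $C$, so $\rho_{xy}\le C$. The same inequality then gives $\|\rho_{xy}'\|_{L^2}\le C$, which is the H\"older bound. Finally, $\|\phi_x-\phi_y\|_2$ is bounded above by \eqref{locest}, and below because $\rho_{xy}\le C$. The exponential bound follows from log-concavity.
\end{proof}

\section{Scaling limits}\label{limits}
\noindent
We begin with Theorem~\ref{gibbs}, which identifies the local law of the field. It rests on a coupling between an arbitrary Gibbs field and the field with zero exterior values in a large cube.

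\begin{lemma}\label{couple}
Let $B$ be a cube of side $\ell$, and let $\psi$ be Gibbs in $B$ with $\sup_x\E|\psi_x|^p\le M$. For an integer $r\ge\ell_0$, let $b(r)$ be the supremum of $\E|[\psi]_S|$ over the cubes $S=B(x,r)\subset B$. For large $\ell$, there is a coupling of $\psi|_B$ with $\phi\sim\mu_B$ such that
\[
\E[|\psi-\phi|]_B\le b(r)+C_M\,r^{-\beta}+\omega_{M,r}(\ell).
\]
Here $\beta=(d-\alpha)\min\{\frac12,1-\frac1p\}$, and $\omega_{M,r}(\ell)\to0$ as $\ell\to\infty$, independently of $\psi$.
\end{lemma}

\begin{proof}
Let $\mu_B^\psi$ be the conditional law of $\psi|_B$ given the exterior heights. Its density with respect to $\mu_B$ is proportional to $e^{-R}$, where by \eqref{growth}
\[
|R(\phi)|\le C\sum_{x\in B,\,y\notin B}J_{xy}\,(1+|\phi_x|^p+|\psi_y|^p).
\]
Jensen's inequality gives $\Ent(\mu_B^\psi|\mu_B)\le\mu_B(R)-\mu_B^\psi(R)$. By convexity of the entropy, the law of $\psi|_B$ therefore has entropy at most $C_M\sum_{x\in B,y\notin B}J_{xy}=o(\ell^d)$ relative to $\mu_B$. Take the coupling in \eqref{transport}, so that $\E\Delta_B=o(\ell^d)$.

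Tile $B$ by disjoint cubes $S=B(x,r)$, leaving out a proportion at most $Cr/\ell$. With $m_S=[|\phi|+|\psi|]_S$, Lemma~\ref{poincare} gives
\[
[|\psi-\phi|]_S\le m_S\mathbf 1_{\{S\text{ not good for }\phi\}}+|[\phi]_S|+|[\psi]_S|+C(m_S\,r^{\alpha-d}\Delta_S)^{\frac12}.
\]
By H\"older's inequality, \eqref{bad} and \eqref{locest}, the first two terms have expectation at most $C_Mr^{-\beta}$. The expectation of the last term, averaged over the tiles, is at most $C_M(r^\alpha\ell^{-d}\,\E\Delta_B)^{1/2}$. The sites left out contribute at most $C_Mr/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gibbs}]
For a cube $B$ of side $\ell$, set $\bar\mu_\ell:=|B|^{-1}\sum_{x\in B}\mu_{B-x}$. By the moment bounds, these measures are tight in the space $\ell^p(\Z^d)$ with weight $(1+|x|)^{-d-\alpha}$. Let $\mu$ be a limit point as $\ell\to\infty$. It is translation invariant and even, and it inherits \eqref{locest} for cubes.

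By \eqref{growth} and dominated convergence, the conditional laws in Definition~\ref{def} depend continuously on the exterior heights in this weighted space. Each finite set lies in $B-x$ for a proportion of $x\in B$ tending to one. Hence $\mu$ is a Gibbs measure.

Let $\mu'$ be any translation invariant Gibbs measure such that
\begin{equation}\label{flat}
\mu'\big(|[\phi]_{B(0,r)}|\big)\to0\qquad\text{as }r\to\infty.
\end{equation}
Apply Lemma~\ref{couple} to $\psi\sim\mu'$, and let first $\ell\to\infty$ and then $r\to\infty$. We obtain $\bar\mu_\ell(F)\to\mu'(F)$ for every bounded Lipschitz function $F$ of finitely many heights. Thus $\mu'=\mu$. Since $\mu$ itself satisfies \eqref{flat}, the whole family $\bar\mu_\ell$ converges to $\mu$.

By the ergodic theorem, an ergodic Gibbs measure satisfies \eqref{flat} once its mean is subtracted, so it is a vertical shift of $\mu$. Next, let $A$ be a translation invariant event with $\mu(A)>0$. It agrees almost surely with a tail event \cite[Proposition 14.9]{Ge}. Therefore $\mu(\,\cdot\,|A)$ is a translation invariant Gibbs measure satisfying \eqref{flat}. It equals $\mu$, so $\mu(A)=1$ and $\mu$ is ergodic.

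The bounds \eqref{dens}, with $y\notin\Lambda$, pass to mixtures and limits, and so they hold for $\rho$. By the Gibbs property, $\rho>0$ almost everywhere. Together with \eqref{V}, this gives $0<\sigma,\sigma_0<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat two cases together:
\begin{itemize}
\item[(I)] $D$ is a bounded Lipschitz domain, $\Lambda_N=ND$, and $V'$ is locally absolutely continuous;
\item[(II)] $D=\R^d$, and $\Lambda_N$ is any cube containing $B(0,N^2)$.
\end{itemize}
It suffices to prove \eqref{domain} in both. Indeed, the convergence in (II) is then uniform in the choice of the cubes. For fixed $N$, the measure $\mu=\lim\bar\mu_\ell$ is a limit of mixtures of such measures $\mu_{\Lambda_N}$. The bound for $2f$ provides the uniform integrability needed to deduce \eqref{whole}.

From now on $\PP=\mu_{\Lambda_N}$, $X=\Phi_N(f)$, and
\[
\eps:=N^{\frac{\alpha-d}2},\qquad\text{so that}\qquad\eps^2J_{xy}=N^{-2d}\Big|\frac{x-y}N\Big|^{-d-\alpha}.
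\]
The letters $Q,Q'$ denote half-open dyadic cubes compactly contained in $D$.

\medskip\noindent
\textit{Step 1: Local equilibrium.} For every bounded Lipschitz function $\zeta$,
\begin{equation}\label{lln}
N^{-d}\sum_{x\in NQ}\zeta(\phi_x)\longrightarrow|Q|\int\zeta\rho\qquad\text{in probability}.
\end{equation}
The variance tends to zero by \eqref{var}. To compute the mean, tile $NQ$ by cubes of side $\ell$, up to a vanishing proportion. In each of them apply Lemma~\ref{couple} to $\psi\sim\mu_{\Lambda_N}$, for which $b(r)\le Cr^{(\alpha-d)/2}$. Then let $N$, $\ell$ and $r$ tend to infinity in this order, using $\bar\mu_\ell\to\mu$.

\medskip\noindent
\textit{Step 2: The lower bound.} Let $u\in C_c^\infty(D)$ and $g_x=\eps u(x/N)$. For a pair meeting $\Lambda_N$, put $a_{xy}=\int\rho_{xy}\,\dd V''\le C$. By \eqref{tent} and \eqref{dens}, with $Y=\phi_x-\phi_y$,
\[
\E\,\df(Y-\eps v,Y+\eps v)=\int\E(\eps|v|-|\tau-Y|)_+\,\dd V''(\tau)=\eps^2v^2\,(a_{xy}+o(1)),
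\]
uniformly in the pair and in bounded $v$.

By \eqref{lln}, the average of $\rho_{xy}$ over $x\in NQ$, $y\in NQ'$, $x\ne y$, converges weakly to $\rho*\rho$. By \eqref{dens} it converges uniformly and is exponentially dominated. So the corresponding average of $a_{xy}$ tends to $\sigma$. In the same way, for $y\notin\Lambda_N$ the average of $a_{xy}$ over $x\in NQ$ tends to $\sigma_0$.

The step functions with values $|u(x/N)-u(y/N)|^2|(x-y)/N|^{-d-\alpha}$, set to zero for $x=y$, converge in $L^1(\R^{2d})$. Hence $\E\Delta(\phi-g,\phi+g)\to\mathcal E_D(u)$. By \eqref{ent} and \eqref{shift},
\[
\log\E e^X\ge X(g)-\tfrac12\E\Delta(\phi-g,\phi+g)\longrightarrow\int fu-\tfrac12\mathcal E_D(u).
\]
Taking the supremum over $u$, we obtain
\begin{equation}\label{lower}
\liminf_{N\to\infty}\log\E e^X\ge\tfrac12\mathcal Q_D(f).
\end{equation}

\medskip\noindent
\textit{Step 3: Distribution of the heights below the scale $\eps$.} Since $V''$ need not be continuous, we require a finer version of \eqref{lln}. Let $h=N^{-d/2}$, so that $h/\eps\to0$ and $hN^d\to\infty$. For $S\subset\Lambda_N$ define
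\[
\pi_S(t):=\frac{|\{x\in S:|\phi_x-t|<h\}|}{2hN^d}.
\]
We claim that
\begin{equation}\label{hist}
\big\|\pi_{NQ}-|Q|\rho\big\|_{L^1(\R)}\longrightarrow0\qquad\text{in probability}.
\end{equation}

Fix $\theta,\delta\in(0,1)$ and a bounded interval $I$, and divide $\R$ into cells of length $\theta$. We condition on the heights outside $NQ$ and on the cells $I_x\ni\phi_x$, $x\in NQ$. Let $\mathcal O$ be the oscillation of $H$ on $\prod_xI_x$, and let $\mathbb U$ be the uniform distribution on this product. The conditional law has density at most $e^{\mathcal O}$ with respect to $\mathbb U$. By \eqref{growth} and the moment bounds, $\E\mathcal O\le C\theta N^d$.

Put $\hat\pi=\theta^{-1}N^{-d}\sum_{x\in NQ}\mathbf 1_{I_x}$ and $Z=\|\pi_{NQ}-\hat\pi\|_{L^1(I)}$. Under $\mathbb U$ the heights are independent. The mean of $\pi_{NQ}$ is within $Ch/\theta$ of $\hat\pi$ in $L^1$, and $\int\Var_{\mathbb U}\pi_{NQ}(t)\,\dd t\le C/(hN^d)$. So $\mathbb U(Z)\to0$, uniformly in the conditioning. Changing one height changes $Z$ by at most $2N^{-d}$. The bounded differences inequality thus gives $\mathbb U(Z>\delta)\le e^{-2c\delta^2N^d}$ for large $N$. Therefore
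\[
\PP(Z>\delta)\le\PP(\mathcal O>c\delta^2N^d)+e^{-c\delta^2N^d}\le C\theta\delta^{-2}+o(1).
\]
By \eqref{lln}, $\hat\pi$ converges in $L^1(I)$, in probability, to the cell averages of $|Q|\rho$. Letting $\theta\to0$ proves the convergence \eqref{hist} in $L^1(I)$. The total masses converge as well, so \eqref{hist} follows.

\medskip\noindent
\textit{Step 4: Typical configurations and compactness.} Choose $o_N\in\Lambda_N$ with $|o_N|\le CN$, and let $(S_j)$ be the chain of the ball of radius $\min\{N,\diam\Lambda_N\}$ centred at $o_N$. For each large integer $k$, let $\mathcal S_k$ be the family of balls of radius $N/k$ centred at a maximal $N/k$-separated subset of $\Lambda_N\cap B(0,kN)$. These balls cover that set with bounded overlap, and at most $C(Rk)^d$ of them meet $B(0,RN)$, for $R\ge1$.

By \eqref{bad}, \eqref{hist} and a diagonal argument, there are events $G_N=-G_N$ with $\PP(G_N)\to1$ such that:
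\begin{itemize}
\item[(a)] on $G_N$, all the balls $S_j$ are good;
\item[(b)] for each $k$, all balls of $\mathcal S_k$ are good on $G_N$ when $N$ is large;
\item[(c)] for each $Q$, $\pi_{NQ}\to|Q|\rho$ in $L^1(\R)$ uniformly on $G_N$.
\end{itemize}
Our goal is
\begin{equation}\label{goal}
\limsup_{N\to\infty}\ \sup_{\phi,\psi\in G_N}\big\{X(\psi)-X(\phi)-\Delta(\phi,\psi)\big\}\le\mathcal Q_D(f).
\end{equation}

For $\phi,\psi\in G_N$ write $w=\psi-\phi$, $\Delta=\Delta(\phi,\psi)$ and $u_N(\xi)=\eps^{-1}w_{\lfloor N\xi\rfloor}$. Summing Lemma~\ref{poincare} along the chain, we get from (a) that $[|w|]_{S_j}\le C\eps\,2^{j(\alpha-d)/2}\Delta^{1/2}$. Since $w=0$ outside $\Lambda_N$, this means that
\begin{equation}\label{decay}
R^{-d}\int_{|\xi|<R}|u_N|\,\dd\xi\le CR^{\frac{\alpha-d}2}\Delta^{\frac12}\qquad\text{for all }R\ge1.
\end{equation}
In particular $|X(\psi)-X(\phi)|\le C\Delta^{1/2}$, so the suprema in \eqref{goal} lie in $[0,C]$. We pass to a subsequence realizing the upper limit, and choose $\phi,\psi\in G_N$ that attain the supremum up to $1/N$. Then $\Delta\le C$.

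Fix $R\ge1$ and $k\ge2R$. We sum \eqref{p1} over the balls $S\in\mathcal S_k$ that meet $B(0,2RN)$. By (b), for large $N$,
\[
\sum_SN^{-d}\sum_{x\in S}\frac{|w_x-[w]_S|}{\eps}\le Ck^{-\frac{d+\alpha}2}\sum_S\Delta_S^{\frac12}\le CR^{\frac d2}k^{-\frac\alpha2}.
\]
Thus $u_N$ is within $CR^{d/2}k^{-\alpha/2}$, in $L^1(\{|\xi|<R\})$, of the step function that assigns to each site of $\Lambda_N$ the value $\eps^{-1}[w]_S$ for the first ball $S$ containing it. For fixed $k$ these step functions form a precompact sequence: the number of balls is bounded, their rescaled centres converge along subsequences, and the values are bounded by \eqref{decay}. Since $k$ is arbitrary, along a further subsequence
\[
u_N\to u\quad\text{in }L^1_{\rm loc}(\R^d),\qquad u=0\ \text{ a.e. outside }D,\qquad X(\psi)-X(\phi)\to\int fu.
\]

\medskip\noindent
\textit{Step 5: Lower semicontinuity.} We prove that
\begin{equation}\label{lsc}
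\liminf_{N\to\infty}\Delta\ge\tfrac14\mathcal E_D(u).
\end{equation}
Let $I$ be an interval whose endpoints are taken by $u|_D$ only on a null set. Put
\[
S=\{x\in NQ:\eps^{-1}w_x\in I\},\qquad E=Q\cap u^{-1}(I).
\]
After rescaling, $S$ converges in measure to $E$. We have $\|\pi_S-\pi_{NU}\|_{L^1}\le N^{-d}|S\triangle NU|$, where the functions $\pi$ are computed from $\phi$. Approximating $E$ by finite unions $U$ of dyadic cubes, we deduce from (c) that $\pi_S\to|E|\rho$ in $L^1(\R)$.

Let $S',E'$ be a second pair of sets of this kind, and let $v\ne0$. We claim that
\begin{align}
\liminf_{N\to\infty}\frac1{\eps^2N^{2d}}\sum_{x\in S,\,y\in S'}\df(\phi_x-\phi_y,\phi_x-\phi_y+\eps v)&\ge\frac{\sigma v^2}4|E||E'|,\label{bulk}\\
\liminf_{N\to\infty}\frac1{\eps^2N^{d}}\sum_{x\in S}\df(\phi_x,\phi_x+\eps v)&\ge\frac{\sigma_0v^2}4|E|\qquad\text{in case (I)}.\label{bdry}
\end{align}
Let $\Gamma$ be the tent function in \eqref{tent} with endpoints $0$ and $v$, extended by zero. It is $1$-Lipschitz and has integral $v^2/4$, and
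\[
\eps^{-2}\df(s,s+\eps v)=\int\eps^{-1}\Gamma\Big(\frac{\tau-s}\eps\Big)\,\dd V''(\tau).
\]
The kernels $\Gamma_N(t):=\eps^{-1}(\Gamma(t/\eps)-2h/\eps)_+$ have supports shrinking to the origin and integrals tending to $v^2/4$. Moving each height by less than $h$ changes $\Gamma((\tau-s)/\eps)$ by at most $2h/\eps$. Hence the normalized sums in \eqref{bulk} and \eqref{bdry} are at least
\[
\int\Gamma_N*\pi_S*\check\pi_{S'}\,\dd V''\qquad\text{and}\qquad\int\Gamma_N*\pi_S\,\dd V'',
\]
where $\check\pi(t)=\pi(-t)$.

In the first integral we replace $\pi_S$ by $\min\{\pi_S,|E|\rho\}$, which converges to $|E|\rho$ in $L^2$, and likewise $\pi_{S'}$. The new integrand converges at every point to $\frac{v^2}4|E||E'|\,\rho*\rho$, and Fatou's lemma gives \eqref{bulk}. The second integrand converges in $L^1(\R)$ to $\frac{v^2}4|E|\rho$. In case (I) the measure $V''$ is absolutely continuous, so Fatou's lemma gives \eqref{bdry}.

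Now fix $n$. Take all dyadic cubes $Q\Subset D\cap\{|\xi|<n\}$ of side $2^{-n}$. Take also finitely many disjoint intervals $I$ as above, of length at most $2^{-n}$, that cover $[-n,n]$. Enumerate the pairs $(Q_i,I_i)$, with associated sets $S^i$ and $E_i$. Let $v_{ij}$ and $v_i$ be the points closest to zero in the closures of $I_i-I_j$ and $I_i$. Let $d_{ij}$ be the supremum of the Euclidean distances between points of $Q_i$ and $Q_j$.

We use the monotonicity of $\df$, together with \eqref{bulk} on $S^i\times S^j$ and \eqref{bdry} on $S^i$. In case (I), $N^\alpha\sum_{y\notin\Lambda_N}J_{xy}-\kappa_D(x/N)\to0$ uniformly for $x\in NQ_i$, while in case (II) $\kappa_D=0$. We obtain
\[
\liminf_{N\to\infty}\Delta\ge\frac\sigma8\sum_{i,j}\frac{v_{ij}^2}{d_{ij}^{d+\alpha}}|E_i||E_j|+\frac{\sigma_0}4\sum_iv_i^2\,|E_i|\inf_{Q_i}\kappa_D.
\]
As $n\to\infty$, Fatou's lemma gives \eqref{lsc}.

\medskip\noindent
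\textit{Conclusion: The upper bound.} The function $u$ is a limit of functions in $C_c^\infty(D)$, both in energy and in $L^1_{\rm loc}$. In case (I), $u\in H^{\alpha/2}(\R^d)$ vanishes outside a Lipschitz domain, and this is \cite[Theorem 1.4.2.2]{Gr}. In case (II), \eqref{decay} and the fractional Sobolev--Poincar\'e inequality on large balls give $u\in L^{2d/(d-\alpha)}(\R^d)$. Test functions are dense among functions in this space with finite energy \cite{BGV}. Consequently
\[
\int fu-\tfrac14\mathcal E_D(u)=2\int f\frac u2-\mathcal E_D\Big(\frac u2\Big)\le\mathcal Q_D(f),
\]
which proves \eqref{goal}.

Apply \eqref{pl} with $F=-X$ and $G=X$ on $G_N$, and $F=G=-\infty$ elsewhere. Using symmetry, and replacing $f$ by $tf$, we find
\begin{equation}\label{upper}
\limsup_{N\to\infty}\E\big[e^{tX}\mathbf 1_{G_N}\big]\le e^{t^2\mathcal Q_D(f)/2}\qquad\text{for all }t>0.
\end{equation}
It remains to remove $G_N$. By \eqref{upper} with $t=4$, there is $s>0$ such that $\PP(X\ge s)\le\frac12e^{-3s}$ for all large $N$. Unless $X\equiv0$, the tail function is log-concave and equals $\frac12$ at zero. So $\PP(X\ge s')\le\frac12e^{-3s'}$ for all $s'\ge s$, and $\E e^{2X}\le C$. Hence $\E[e^X\mathbf 1_{G_N^c}]\to0$. Together with \eqref{upper} and \eqref{lower}, this completes the proof.
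\end{proof}

\begin{remark}[Convergence as distributions]
By \eqref{var}, $\Var\Phi_N(f)\le C_R\|f\|_\infty^2$ for $f$ supported in $\{|\xi|<R\}$. Expanding in Fourier series shows that $\Phi_N$ is tight in $H^{-s}_{\rm loc}(\R^d)$ for every $s>d/2$. The convergence in Theorem~\ref{main} therefore holds in law in these spaces.
\end{remark}

\section{Sharpness of the range of exponents}\label{sharp}
\noindent
We now show that the restriction $\alpha<d$ cannot be dropped, even for smooth and almost quadratic potentials.

\begin{theorem}[Failure of Gaussian universality]\label{counter}
Let $d=1$, $1<\alpha<2$, $D=(-1,1)$ and $\delta\in(0,1]$. There exist a smooth even potential with $1\le V''\le1+\delta$, a function $f\in C_c(\R)$ and a sequence $N_k\to\infty$ such that the law of $\Phi_{N_k}(f)$ under $\mu_{N_kD}$ converges to a law that is neither Gaussian nor a point mass.
\end{theorem}

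\noindent
\textit{Construction of the potential.} Choose $N_k$ so that $\eps_k:=N_k^{(\alpha-1)/2}$ satisfies $\eps_{k+1}\ge2(k+1)^2\eps_k$. Let $\chi_k:\R\to[0,1]$ be smooth and even, equal to $1$ for $\eps_k/k\le|t|\le\eps_k$, and supported in $\{\eps_k/(2k)<|t|<2\eps_k\}$. These supports are disjoint. Define $V$ by $V(0)=V'(0)=0$ and $V''=1+\delta\sum_k\chi_k$. Then
\begin{equation}\label{plateau}
V''=1+\delta\quad\text{for }\eps_k/k\le|t|\le\eps_k,\qquad V''=1\quad\text{for }2\eps_k\le|t|\le k\eps_k.
\end{equation}
Below $N=N_k$, $\eps=\eps_k$ and $\Lambda=ND$. For a pair $e=\{x,y\}$ with $x<y$ we write $\nabla_ew=w_x-w_y$, and we set $\mathcal D(w,w')=\sum_eJ_e\nabla_ew\,\nabla_ew'$.

\medskip\noindent
\textit{The observable.} Fix $u\in C_c^\infty(D)$ with $\max|u|=1$, and let $g_x=\eps u(x/N)$ and $Y_k=\mathcal D(g,\phi)$. By convergence of Riemann sums,
\[
\mathcal D(g,g)\to\mathfrak e:=\frac12\iint_{\R^2}\frac{|u(\xi)-u(\xi')|^2}{|\xi-\xi'|^{1+\alpha}}\,\dd\xi\,\dd\xi'>0.
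\]
Moreover $Y_k=\Phi_N(f_k)$, where $f_k$ converges uniformly on $D$ to the continuous function
\[
f(\xi)=\int_0^\infty\frac{2u(\xi)-u(\xi+z)-u(\xi-z)}{z^{1+\alpha}}\,\dd z.
\]
We cut $f$ off outside $\overline D$.

The Brascamp--Lieb inequality \cite{BL} states that, for a linear functional $Y$,
\begin{equation}\label{BLi}
\Var Y\le\E\sup_{w\in\R^\Lambda\setminus\{0\}}\frac{Y(w)^2}{\sum_eJ_eV''(\nabla_e\phi)(\nabla_ew)^2}.
\end{equation}
The averages of $w$ over adjacent intervals of lengths $2^j$ and $2^{j+1}$ differ by at most $C2^{j(\alpha-1)/2}\mathcal D(w,w)^{1/2}$. Summing until the intervals leave $\Lambda$ gives $w_x^2\le C\eps^2\mathcal D(w,w)$. Hence
\begin{equation}\label{height}
\E\phi_x^2\le C\eps^2\qquad\text{for all }x.
\end{equation}
In particular $\|Y_k-\Phi_N(f)\|_2\le C\|f_k-f\|_{L^\infty(D)}\to0$.

Applying \eqref{BLi} to the exponentially tilted measures gives $\log\E e^{tY_k}\le t^2\mathcal D(g,g)/2$. So, along a subsequence, $Y_k$ converges in law and with all exponential moments to a centred variable $Y$. The variables $\Phi_N(f)$ have the same limit in law.

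\medskip\noindent
\textit{The variance.} Let $|u(x/N)|\ge1/2$. Integration by parts gives $g_x=\E[\phi_x\,\partial_gH]$ and $\E(\partial_gH)^2=\E\,\partial_g^2H\le2\mathcal D(g,g)$. Therefore $\E\phi_x^2\ge c\eps^2$. Since $\phi_x$ is even and log-concave, this and \eqref{height} imply
\[
\PP(\eps/k\le|\phi_x|\le\eps)\ge c-C/k.
\]
By \eqref{plateau}, $\E[1/V''(\phi_x)]\le1-c$ for large $k$. The pairs joining such sites $x$ to $\Z\setminus\Lambda$ contribute at least $cN^{1-\alpha}\eps^2=c$ to $\mathcal D(g,g)$. By \eqref{BLi} and the Cauchy--Schwarz inequality,
\[
\Var Y_k\le\sum_eJ_e(\nabla_eg)^2\,\E\frac1{V''(\nabla_e\phi)}\le\mathcal D(g,g)-c.
\]
Thus
\begin{equation}\label{smallvar}
\Var Y<\mathfrak e.
\end{equation}

\medskip\noindent
\textit{The tails.} Fix $t>0$ and shift the field by $tg$. By \eqref{ent}, \eqref{shift}, Taylor's formula and $\E V'(\nabla_e\phi)=0$,
\[
\frac{\log\E e^{tY_k}}{t^2}\ge\mathcal D(g,g)-\sum_eJ_e(\nabla_eg)^2\int_0^1(1-\tau)\,\E V''(\nabla_e\phi+\tau t\n\nabla_eg)\,\dd\tau.
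\]
By \eqref{plateau}, \eqref{height} and Chebyshev's inequality,
\[
\E V''(\nabla_e\phi+\tau t\nabla_eg)\le1+\frac C{(1+\tau t|\nabla_eg|/\eps)^2}+\frac{C(1+t^2)}{k^2}.
\]
Letting $k\to\infty$, we arrive at
\[
\frac{\log\E e^{tY}}{t^2}\ge\frac{\mathfrak e}2-C\iint_{\R^2}\frac{|u(\xi)-u(\xi')|^2}{1+t|u(\xi)-u(\xi')|}\,\frac{\dd\xi\,\dd\xi'}{|\xi-\xi'|^{1+\alpha}}.
\]
The integral tends to zero as $t\to\infty$. If $Y$ were Gaussian or constant, the left-hand side would equal $\frac12\Var Y$ for all $t$, which contradicts \eqref{smallvar}. This proves Theorem~\ref{counter}. \qed

\end{document}
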